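# Equivariantly solid and birigid smooth cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\subset\mathbb P^4$ be a smooth cubic threefold and $G\subset\operatorname{Aut}(X)$. We prove that $X$ is $G$-solid if and only if $\mathbb P^4$ contains no $G$-invariant plane. We also find all pairs $(X,G)$ that are $G$-birigid, and we compute their groups of equivariant birational self-maps.

## 1. Introduction

We work over $\mathbb C$. Let $X\subset\mathbb P^4$ be a smooth cubic threefold with hyperplane class $H$, and let $G\subset\operatorname{Aut}(X)$. Let $\mathcal P_G(X)$ be the set of $G$-Mori fibre spaces that are $G$-birational to $X$, up to $G$-isomorphism. We say that $X$ is

- *$G$-birationally rigid* if $\mathcal P_G(X)=\{X\}$;
- *$G$-solid* if every member of $\mathcal P_G(X)$ has a point as its base;
- *$G$-birigid* if it is $G$-solid and $|\mathcal P_G(X)|=2$.

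Write $\operatorname{Aut}^G(X)$ and $\operatorname{Bir}^G(X)$ for the normalizers of $G$ in $\operatorname{Aut}(X)$ and $\operatorname{Bir}(X)$. Let $G_{20}=C_5\rtimes C_4$ and $G_{55}=C_{11}\rtimes C_5$ be the Frobenius groups, and put $G_{60}=C_3\times G_{20}$.

The best previous result is the Main Theorem of Cheltsov, Krylov and Ma'u.

**Theorem [CKM].** *$X$ is $G$-birationally rigid if and only if $\mathbb P^4$ contains no $G$-invariant plane and $G\not\cong G_{20},G_{55},G_{60}$. In this case $\operatorname{Bir}^G(X)=\operatorname{Aut}^G(X)$.*

The three exceptional groups preserve no plane. For each of them, [CKM] constructs one $G$-Sarkisov link $\chi\colon X\dashrightarrow Y$ to a Fano threefold of degree 14. The threefold $Y$ is smooth for $G_{55}$ and has one node for the other two groups. The authors expect that $X$ is $G_{55}$-solid [CKM, §4]. To my knowledge, no upper bound on $\mathcal P_G(X)$ was known for any of the three groups.

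We prove the following.

**Theorem A.** *$X$ is $G$-solid if and only if $\mathbb P^4$ contains no $G$-invariant plane.*

**Theorem B.** *$X$ is $G$-birigid if and only if $G\cong G_{55}$ or $G\cong G_{60}$. More precisely:*

1. *If $G\cong G_{55}$, then $\mathcal P_G(X)=\{X,Y\}$ and $\operatorname{Bir}^G(X)=G$.*
2. *If $G\cong G_{60}$, then $\mathcal P_G(X)=\{X,Y\}$ and $\operatorname{Bir}^G(X)=G\times\langle\iota\rangle$, where $\iota$ is the non-biregular involution (7.2).*
3. *If $G\cong G_{20}$, then $\mathcal P_G(X)$ contains $X$, the nodal threefold $Y$, and a smooth Fano threefold of degree 14.*

Theorem A confirms the expectation of [CKM] and has no exceptional groups. Together with [CKM], Theorem B lists all $G$-Mori fibre spaces for every solid pair with $G\not\cong G_{20}$. For $G_{20}$ we prove solidity but do not obtain the complete list.

We use the results of [CKM] as quoted, and make no further computer calculations. The use of the intermediate Jacobian with its group action is in the spirit of [CTT]. The use of Nadel vanishing to exclude centres follows [CS].

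## 2. Proof of Theorem A

If there is an invariant plane, the hyperplanes through it give a $G$-Mori fibre space with positive-dimensional base [CKM, §2]. Rigidity implies solidity, so it remains to treat the three exceptional groups.

Each of them contains an element $\sigma$ of prime order $p$ and an element $\tau$ with $\tau\sigma\tau^{-1}=\sigma^k$. The order $e$ of $k$ in $\mathbb F_p^*$ satisfies $(p,e)=(5,4)$ or $(11,5)$.

**Lemma 2.1.** *Let $\langle\sigma,\tau\rangle$ act $\mathbb C$-linearly and $K$-semilinearly on a finite-dimensional vector space over a field $K\supset\mathbb C$, with $\sigma$ acting $K$-linearly. Then the non-trivial eigenvalues of $\sigma$ occur in orbits of size $e$, with constant multiplicity on each orbit. In particular, $\sigma$ acts trivially if the dimension is less than $e$. Also, $\sigma$ is trivial in every action of $\langle\sigma,\tau\rangle$ on $\mathbb P^1$ or $\mathbb P^2$.*

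*Proof.* The element $\tau$ permutes the eigenspaces through the $k$-th power map. For the last claim, let $n\le 3$. An element of order $p$ in $\mathrm{PGL}_n$ has a unique lift of order $p$ to $\mathrm{SL}_n$. The lift of $\sigma$ would be conjugate to its $k$-th power, so it would have at least $e$ eigenvalues. ∎

**Proposition 2.2.** *$X$ is not $G$-birational to a $G$-del Pezzo fibration.*

*Proof.* The base is $\mathbb P^1$, and $\sigma$ acts trivially on it. So $\sigma$ is a non-trivial automorphism of the generic fibre $F$, a del Pezzo surface over $K=\mathbb C(t)$. Since $X$ is irrational [CG], $F$ is not $K$-rational. Hence $K_F^2\le4$. We apply Lemma 2.1 to the spaces of generators and relations of the anticanonical ring of $F$.

If $K_F^2\le2$, there are at most three generators in each degree. So $\sigma$ acts trivially, a contradiction.

If $K_F^2=3$, then $p=5$, and there are coordinates $x_1,\dots,x_4$ over $K$ with $x_i$ of $\sigma$-weight $i$. The equation of $F$ is $\sigma$-invariant, so it is a combination of $x_1^2x_3$, $x_2^2x_1$, $x_3^2x_4$, $x_4^2x_2$. Then $F$ contains the disjoint $K$-lines $x_1=x_4=0$ and $x_2=x_3=0$. So it is $K$-rational, a contradiction.

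If $K_F^2=4$, both quadrics defining $F$ are $\sigma$-invariant. For $p=11$ there are no invariant quadrics, because $-1$ is not a square modulo 11. For $p=5$ they lie in $\langle x_0^2,x_1x_4,x_2x_3\rangle$. The pencil then contains a quadric of rank at most 3, contradicting the smoothness of $F$. ∎

For conic bundles we need Prym varieties. A *Beauville cover* $\tilde C\to C$ is the quotient of a connected nodal curve by an involution that fixes exactly the nodes and does not exchange their branches. Its Prym variety $(P,\Xi)$ is principally polarized of dimension $p_a(C)-1$. Its tangent space is canonically a direct sum indexed by the components of $C$.

For a proper subcurve $A\subset C$, let $\delta(A)$ be the number of points where $A$ meets the rest of $C$. This number is even and positive. We use the following facts.

- **(P1)** If $\delta(A)=2$, then $P$ is the product of the Prym varieties of $A$ and of its complement, each with the two points glued [B1, Lemma 4.11].
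- **(P2)** Suppose that $\delta(A)\ge4$ for all $A$, that $\dim P\ge5$, and that $P$ is not a product of Jacobians. Then $C$ is not hyperelliptic, trigonal, or hyperelliptic with two points glued [Sh]. Consequently $P$ is indecomposable [B1, Theorem 4.10].
- **(P3)** If in addition $p_a(C)=6$ and $\Xi$ has a triple point, then $C$ is a plane quintic [CM, §2.2].
- **(P4)** The intermediate Jacobian $J(X)$ is indecomposable and is not a Jacobian [CG]. Its theta divisor has a triple point [B3].

**Proposition 2.3.** *$X$ is not $G$-birational to a $G$-conic bundle.*

*Proof.* By [Av] we may assume that the conic bundle $V\to B$ is flat, with $V$ and $B$ smooth projective $G$-varieties. The surface $B$ is rational.

By equivariant weak factorization and (P4), $J(V)$ is the product of $J(X)$ and Jacobians of curves. The factor $J(X)$ is $G$-stable and carries its original action. Since $H^{2,1}(X)$ is a twist of $H^0(X,H)$ by a character, $\sigma$ acts non-trivially on this factor.

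The discriminant curve is nodal, and it has a double cover parametrizing the components of the singular fibres. The components over which this cover splits are smooth and disjoint from the rest. They contribute Jacobians to $J(V)$, as one sees by contracting one ruled surface over each of them. The remaining curve $C$ is connected by [AM], since $\operatorname{Br}(X)=0$. It carries a Beauville cover whose Prym variety is the remaining factor of $J(V)$ [B2; Pr1, §7]. This identification is given by the Abel–Jacobi map, so it is equivariant.

Thus there is a $G$-equivariant Beauville cover whose Prym variety contains $J(X)$ equivariantly as a factor. Choose such a cover $\tilde C\to C$ with the fewest components.

Call a component of $C$ *essential* if $T_0J(X)$ projects non-trivially to its summand. Call a subcurve $A$ a *tail* if $\delta(A)=2$ and $A$ has no essential component. If $\delta(A)=2$, then by (P1) and (P4) either $A$ or its complement is a tail.

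If two tails $A,A'$ meet, their union is a tail. Indeed, if their common components form a non-empty curve $A''$, then $\delta(A\cup A')\le4-\delta(A'')\le2$. If they share only nodes, again $\delta(A\cup A')\le2$.

So the maximal tails are disjoint and permuted by $G$. If there are any, remove them all and glue the corresponding pairs of points. By (P1) this contradicts minimality. Hence $\delta(A)\ge4$ for all $A$.

By (P2), $P=J(X)$. By (P3), $C$ is a plane quintic. The quadrics containing its canonical image cut out the Veronese surface, so $\operatorname{Aut}(C)\subset\mathrm{PGL}_3$. By Lemma 2.1, $\sigma$ acts trivially on $C$. Having odd order, it acts trivially on $\tilde C$, and hence on $P$. This is a contradiction. ∎

Theorem A follows.

## 3. Sarkisov links

From now on $G$ is one of the exceptional groups. Every $G$-birational map between three-dimensional $G$-Mori fibre spaces is a composition of $G$-Sarkisov links [Co1; Pr2]. By Theorem A, each link that we meet has the form
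$$V\xleftarrow{\ f\ }W\dashrightarrow W'\longrightarrow V'.$$
Here $V,V'$ are Fano, and the two morphisms are $G$-extremal divisorial contractions. The middle map is a sequence of inverse flips, flops and flips of terminal threefolds.

Let $E$ be the reduced exceptional divisor of $f$, and write $K_W=f^*K_V+dE$. We call $Z=f(E)$ the *centre* of the link. The link is determined by $E$. If $Z$ is a curve, then $f$ is generically the blow-up of $Z$, so $d=1$ and the link is determined by $Z$.

The $G$-invariant movable cone of $W$ is spanned by the pull-backs of $-K_V$ and $-K_{V'}$, and $-K_W$ lies in its interior. So one of the intermediate terminal threefolds, $W^\circ$, has nef and big anticanonical divisor.

A *mobile boundary* $D$ is a positive rational combination of mobile linear systems. We write $D^2$ for the intersection cycle of two general members. In the terms lc and klt we allow negative coefficients.

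Let $D_0$ be the transform on $V$ of $\frac1n|-nK_{W^\circ}|$, for $n$ sufficiently divisible. The corresponding pairs on $V$, $W$ and $W^\circ$ are crepant. Hence, for every divisor $F$ over $V$,
$$a(F,V,D_0)=a(F,W^\circ).\tag{3.1}$$

**Lemma 3.1.**

1. *There is a $G$-invariant mobile boundary $D\sim_{\mathbb Q}-K_V$ with $\operatorname{ord}_ED>d$, such that all exceptional divisors over $V$ other than the components of $E$ have positive discrepancy for $(V,D)$.*
2. *If $Z$ is a curve, then $-K_V\cdot Z<(-K_V)^3$.*
3. *Suppose that $Z$ is finite and $P\in Z$ is a smooth point of $V$. Then some component of $E$ over $P$ is the exceptional divisor of a weighted blow-up with weights $(1,a,b)$, where $a\le b$ and $d=a+b$.*

*Proof.* (1) For small $\eta>0$, the class $-K_W-\eta E$ contains a $G$-invariant mobile boundary. Let $D_1$ be its image on $V$. The pair on $W$ defined by $D_0$ is terminal by (3.1). So $D=(1-\varepsilon)D_0+\varepsilon D_1$ works for small $\varepsilon>0$.

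(2) Intersect $D^2$ with $-K_V$.

(3) Take a small $\mathbb Q$-factorialization of $W$ and run the ordinary minimal model program over a neighbourhood of $P$. Its last step contracts a component of $E$ to the smooth point $P$. By Kawakita's theorem [Ka], such a contraction is a weighted blow-up of the stated form. ∎

We also use two standard tools.

- **(N)** *Nadel vanishing* [La]. If $\Delta\ge0$, $M$ is Cartier and $M-K_V-\Delta$ is ample, then $H^i(V,\mathcal J(\Delta)\otimes M)=0$ for $i>0$.
- **(C)** *Corti's inequality* [Co2, Theorem 3.1]. Let $\Gamma$ be a curve on a terminal threefold and $D$ a mobile boundary. If $2D$ is not lc at the generic point of $\Gamma$, then $\operatorname{mult}_\Gamma D^2>1$. If $T\supset\Gamma$ is a surface that is smooth at that point, and $2D-T$ is not lc there, then $\operatorname{mult}_\Gamma D^2>2$.

## 4. The group $G_{55}$

We recall the link of [CKM, §4]. Indices are taken modulo 5. Here $X$ is the Klein cubic $\sum x_ix_{i+1}^2=0$. The element $\tau$ shifts indices, and $x_i$ has $\sigma$-weight $5^i$ modulo 11.

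The smooth anticanonically embedded threefold $Y\subset\mathbb P^9$ is given by
$$
\begin{aligned}
&u_i^2+u_{i+3}u_{i+4}=u_{i+2}v_{i+2},\\
&u_iu_{i+1}=u_{i+3}v_{i+1}+v_iv_{i+2},\\
&u_iu_{i+2}+u_{i+1}v_{i+2}+u_{i+4}v_{i+3}=0.
\end{aligned}\tag{4.1}
$$
In the notation of [CKM], $u_i=y_i$ and $v_i=y_{i+5}$. Their weights $6\cdot5^i$ and $9\cdot5^i$ are pairwise distinct.

The centres of $\chi$ and $\chi^{-1}$ are the pentagons of lines
$$C_X=\{x_ix_{i+1}=0\text{ for all }i\},\qquad C_Y=\{u_i=v_iv_{i+2}=0\text{ for all }i\}.$$
The group $G$ has no fixed point on $X$ or $Y$, so all orbits have length 5, 11 or 55.

**Lemma 4.1.** *Let $V\in\{X,Y\}$. The base scheme of a non-zero $G$-subspace of $H^0(-K_V)$ has embedding dimension at most 2 at every point. It contains no curve outside $C_V$.*

*Proof.* It suffices to consider irreducible subspaces. On $Y$ these are $\langle u_i\rangle$ and $\langle v_i\rangle$. By (4.1), their base schemes are the reduced curve $C_Y$ and the empty set.

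On $X$ they are $\langle x_ix_{i+2}\rangle$ and $\langle\alpha x_i^2+\beta x_{i+3}x_{i+4}\rangle$. The first defines a reduced pentagon in $\mathbb P^4$, none of whose lines lies in $X$. The second defines $C_X$ if $\alpha=0$.

If $\alpha\ne0$, then $x_j=0$ implies $x_{j+1}=0$ on the base scheme. So the base scheme in $\mathbb P^4$ is empty or lies in the torus, where it is a fibre of a homomorphism of tori. Hence it is finite and reduced. ∎

**Lemma 4.2.** *Let $G_{55}$ act faithfully on a terminal threefold $W^\circ$ with $-K_{W^\circ}$ nef and big. If $H^0(-K_{W^\circ})=0$, then $2K_{W^\circ}$ is Cartier.*

*Proof.* No non-Gorenstein point is fixed by $G_{55}$. Otherwise a central extension of $G_{55}$ would act faithfully on the tangent space of the index-one cover, which has dimension at most 4. The degrees of the irreducible representations of this extension divide 55. So the extension would be abelian, which it is not.

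Let $\{(b,r)\}$ be Reid's basket. Riemann–Roch [Re], vanishing, and the inequality $-K\cdot c_2\ge0$ [KMMT] give
$$h^0(-K)=\tfrac12(-K)^3+3-\sum\frac{b(r-b)}{2r},\qquad\sum\Big(r-\frac1r\Big)\le24.$$

Suppose that some index $r$ is at least 3. We have $11\cdot\frac83>24$ and $11\cdot\frac32+5\cdot\frac83>24$. So all non-Gorenstein orbits have length 5.

The basket therefore consists of five copies of a basket with indices $(3)$, $(2,3)$, $(4)$ or $(5)$. For these, $\sum b(r-b)/2r$ is at most $\frac13,\frac7{12},\frac38,\frac35$ respectively. Hence $h^0(-K)\ge\frac12(-K)^3>0$, a contradiction. ∎

**Proposition 4.3.** *Every link from $V\in\{X,Y\}$ has centre $C_V$.*

*Proof.* Put $\mathfrak a=f_*\mathcal O_W(-dE)$. If $Z$ is a curve, then $\mathfrak a=I_Z$. If $Z$ is finite, then $\mathfrak a\subset\mathfrak m_P^2$ for every $P\in Z$. This follows from Lemma 3.1(3), since a function with non-zero linear part has weight at most $b<d$.

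If $H^0(\mathfrak a(-K_V))\ne0$, Lemma 4.1 gives $Z=C_V$. So assume that
$$H^0(\mathfrak a(-K_V))=H^0(-K_{W^\circ})=0.$$
Then $2K_{W^\circ}$ is Cartier by Lemma 4.2.

Let $D_W$ be the transform of $D_0$ on $W$. For a curve $\Gamma\subset W$, let $F_\Gamma$ be the divisor obtained by blowing it up. By (3.1),
$$\operatorname{mult}_\Gamma D_W=1-a(F_\Gamma,W^\circ)\le\tfrac12.$$
So $(W,2D_W)$ is klt outside a finite set. Since $f^*(K_V+2D_0)=K_W+2D_W+dE$, the multiplier ideal $\mathcal J=\mathcal J(2D_0)$ is contained in $\mathfrak a$ with finite colength.

Take a common log resolution $g\colon U\to V$, $q\colon U\to W^\circ$. Then
$$\mathcal J(-K_V)=g_*\mathcal O_U\big(K_U+q^*(-2K_{W^\circ})\big).$$
By Kawamata–Viehweg vanishing and its relative form, this sheaf has no higher cohomology. The same then holds for $\mathfrak a(-K_V)$. Writing $\chi(\,\cdot\,)$ for the Euler characteristic of a sheaf, we get
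$$\chi\big((\mathcal O_V/\mathfrak a)(-K_V)\big)=h^0(-K_V)=\begin{cases}15&\text{if }V=X,\\10&\text{if }V=Y.\end{cases}\tag{4.2}$$

If $Z$ is finite, the left side is at least $4|Z|\ge20$. So $Z$ is a curve. By Lemma 3.1(2), its degree is at most 11 on $X$ and at most 13 on $Y$. It therefore has 1, 11 or 5 components.

*One component.* The element $\sigma$ has finitely many fixed points, so $G$ acts faithfully on the normalization of $Z$. This is impossible in genus 0 or 1. The Hurwitz formula reads
$$2g-2=55(2h-2)+50m+44n\qquad(h,m,n\ge0).$$
The least positive value of the right side is 22, so $p_a(Z)\ge12$. Then $\chi(\mathcal O_Z(-K_V))$ is at most 11 on $X$ and at most 2 on $Y$. This contradicts (4.2).

*Eleven components.* They are lines. A $\sigma$-fixed point of $Z$ would lie on all of them, and so would the five points of its orbit. Thus $\sigma$ acts freely on $Z$, and 11 divides $\chi(\mathcal O_Z(-K_V))$. This contradicts (4.2).

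*Five components.* They are $\sigma$-invariant lines or smooth conics, so they span coordinate subspaces. The coordinate lines in $V$ form $C_V$.

On $X$, the invariant smooth conics are the shifts of $\{x_3=x_4=x_0x_1+x_2^2=0\}$. They form a nodal cycle with $\chi(\mathcal O_Z(2H))=20$, contradicting (4.2).

On $Y$, the only coordinate points are those of the $v_i$. So an invariant smooth conic has equation $v_iv_j=cw^2$ in a coordinate plane, with $c\ne0$. No equation in (4.1) contains both a square and a product $v_iv_j$. Hence all these equations would vanish on the plane, which is impossible. ∎

**Proof of Theorem B(1).** The only links are $\chi$ and $\chi^{-1}$. Hence $\mathcal P_G(X)=\{X,Y\}$ and $\operatorname{Bir}^G(X)=\operatorname{Aut}^G(X)$. The latter group is $G$, because $G$ is self-normalizing in $\operatorname{Aut}(X)=\mathrm{PSL}_2(\mathbb F_{11})$. ∎

## 5. The groups $G_{20}$ and $G_{60}$

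The action of $G_{20}$ on $\mathbb P^4$ comes from the sum of the trivial and the four-dimensional irreducible representation [CKM, §3]. Choose coordinates with
$$\sigma\colon x_j\mapsto\zeta_5^jx_j,\qquad\tau\colon x_j\mapsto x_{2j}\qquad(j\in\mathbb Z/5).$$
Put $f_1=x_1^2x_3+x_4^2x_2$ and $f_2=x_2^2x_1+x_3^2x_4$.

The equation of $X$ is $\sigma$-invariant. Smoothness at the coordinate points forces $x_0^3$ and the four monomials of $f_1,f_2$ to occur. So the equation is also $\tau$-invariant, and after rescaling it is
$$x_0^3+\alpha x_0(x_1x_4+x_2x_3)+f_1+f_2=0.\tag{5.1}$$
For $G_{60}$, the central element $\rho$ of order 3 multiplies $x_0$ by $\zeta_3$. Hence $\alpha=0$ in that case.

Let $S=X\cap\{x_0=0\}$; this is the Clebsch cubic surface. It contains the disjoint lines
$$L_1=\{x_0=x_2=x_3=0\},\qquad L_2=\{x_0=x_1=x_4=0\}.$$
Put $L=L_1+L_2$. The $\sigma$-fixed points of $X$ are the coordinate points $e_1,\dots,e_4\in L$.

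The map $((x_1:x_4),(x_2:x_3))$ defines a morphism $S\to\mathbb P^1\times\mathbb P^1$. It contracts the five lines that meet both $L_1$ and $L_2$. These lines are permuted transitively by $\sigma$. Let $\ell$ be their sum.

The link $\chi$ of [CKM, §3] has three steps:

1. blow up $L$ to get $\tilde X$, with exceptional divisor $T=T_1+T_2$;
2. perform Atiyah flops in the components of $\ell$ to get $\hat X$;
3. contract the transform $\hat S\cong\mathbb P^1\times\mathbb P^1$ of $S$ to the node $o\in Y$.

**Proof of Theorem B(3).** Let $\mathrm i=\sqrt{-1}$. The five quadrics
$$q_j=x_j^2+\mathrm i\,(x_{j+1}x_{j+4}+x_{j+2}x_{j+3})$$
are Bianchi's quadrics with parameter $\mathrm i$. They define a smooth elliptic normal quintic [Hu, Ch. IV], which is $G_{20}$-invariant. It lies on the cubic
$$tx_0q_0+\sum_{j=1}^4x_{3j}q_j=tx_0^3+\mathrm i(2+t)x_0(x_1x_4+x_2x_3)+(1+\mathrm i)(f_1+f_2).$$
For $t\ne0$, rescaling $x_0$ turns this into (5.1) with $\alpha^3=-(2+t)^3/2t$. Every $\alpha$ arises in this way.

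So $X$ contains a $G$-invariant smooth elliptic normal quintic $C$. By the Fano–Iskovskikh theorem [IM, Theorem 1.1], the system $|7H-4C|$ maps $X$ birationally onto a smooth Fano threefold of Picard rank 1 and degree 14. This map is $G$-equivariant. ∎

## 6. Links from $X$ for $G=G_{60}$

Let $\Theta$ be the pull-back of $\mathcal O(1,1)$ to $S$. Then $\operatorname{Pic}(S)^G=\mathbb Z\Theta\oplus\mathbb Z\ell$, and on $S$ we have $H\sim2\Theta-\ell$ and $L\sim3\Theta-2\ell$.

**Lemma 6.1.** *Let $\Delta\sim_{\mathbb Q}2H$ be an effective $G$-invariant $\mathbb Q$-divisor on $S$. Then:*

1. *every curve other than $L_1,L_2$ has coefficient at most 1 in $\Delta$;*
2. *$\operatorname{mult}_P\Delta\le2$ for every $P\in S$.*

*Proof.* (1) Suppose that a $G$-irreducible curve $\Gamma\ne L$ of class $n\Theta-t\ell$ has coefficient greater than 1. Intersecting with the nef classes $\Theta$ and $H+L$ gives $0\le2n<8$ and $10n-15t<10$. Also $\Gamma\cdot L=6n-10t\ge0$. The only non-zero solution is $(n,t)=(2,1)$, so $\Gamma\sim H$. But $S$ has no invariant plane section.

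(2) Suppose that $\operatorname{mult}_P\Delta>2$. There are three cases.

*Case $P\notin L$.* The orbit of $P$ has at least five points. By (1), they are isolated non-klt points of $(S,\lambda\Delta)$ for $\lambda<1$ close to 1. Then (N) gives $5\le h^0(S,H)=4$.

*Case $P\in L\setminus\{e_1,\dots,e_4\}$.* The orbit has at least five points on $L_1$. Write $\Delta=cL+\Omega$, with $\Omega$ not containing $L_1,L_2$. Then $2+c=\Omega\cdot L_1>5(2-c)$, so $c>\frac43$. But intersecting with $\Theta$ gives $6c\le8$.

*Case $P=e_j$.* For $i=1,\dots,4$, the plane $x_i=0$ cuts $S$ in one of the lines $L_1,L_2$ and a smooth conic $\Phi_i$. Put $N=L+\sum\Phi_i\sim4H-L$. Each of its six components passes through exactly two of the points $e_j$ and has intersection number 5 with $N$. Also $\operatorname{mult}_{e_j}N=3$.

Blow up the four points, with total exceptional curve $R$. The class $N-\frac52R$ is the strict transform of $N$ plus $\frac12R$. It is zero on the six strict transforms and positive on the components of $R$, so it is nef. Hence $20=\Delta\cdot N\ge10\operatorname{mult}_P\Delta$.

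Each case gives a contradiction. ∎

**Proposition 6.2.** *The only link from $X$ is $\chi$.*

*Proof.* Take $D$ from Lemma 3.1, and replace it by the average of the $G$-translates of many general members. Then $D\sim_{\mathbb Q}2H$ is an invariant effective divisor with $\operatorname{ord}_ED>d$. Its coefficients are at most $\frac12$, and it does not contain $S$.

Let $\pi\colon X\to X/\langle\rho\rangle=\mathbb P^3$ be the quotient map. Then $D=\pi^*\bar D$, where $\deg\bar D=2$.

We claim that $(\mathbb P^3,2\bar D)$ is lc. Otherwise let $\lambda<2$ be the log canonical threshold of $\bar D$. The scheme $\Sigma$ defined by $\mathcal J(\lambda\bar D)$ is reduced, of dimension at most 1. By (N), $h^0(\mathcal O_\Sigma)=1$ and $h^1(\mathcal O_\Sigma)=0$. So $\Sigma$ is a point or a tree of smooth rational curves.

Thus $G_{20}$ preserves a point or a smooth rational curve in $\mathbb P^3$. On such a curve it acts through a cyclic group, by Lemma 2.1. Either way it fixes a point of $\mathbb P^3$, which is false. This proves the claim.

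Since $K_X=\pi^*K_{\mathbb P^3}+2S$, the pair $(X,2D-2S)$ is lc. So $d+1-2\operatorname{ord}_ED+2\operatorname{ord}_ES\ge0$. As $\operatorname{ord}_ED>d$ and $d$ is an integer, we get
$$k:=\operatorname{ord}_ES\ge d/2.$$
In particular $Z\subset S$. If $Z$ is a curve, then $Z=L$ by Lemma 6.1(1).

Suppose that $Z$ is finite. Take coordinates $t,y,z$ at $P\in Z$, of weights $1,a,b$, as in Lemma 3.1(3). If $a=b$, then $\operatorname{mult}_PD>(a+b)/b=2$.

If $a<b$, then $a<k\le b$. So $S$ is a graph $z=\varphi(t,y)$, with $\varphi$ of weight at least $k$. A monomial of weight $w$ restricts on $S$ to a series of weight at least $wk/b$. That series has multiplicity at least $wk/ab$. Hence
$$\operatorname{mult}_P(D|_S)>\frac{(a+b)k}{ab}\ge\frac{(a+b)^2}{2ab}\ge2.$$
Both cases contradict Lemma 6.1(2). ∎

## 7. Links from $Y$ for $G=G_{60}$

### The geometry of $Y$

We keep the names $T_i$ and $T$ for the transforms of these surfaces. Let $A\subset Y$ be the union of the five flopped curves. They pass through $o$, and
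$$Y\setminus A=\tilde X\setminus S,\qquad Y\setminus T=X\setminus S.$$
The surface $T$ is smooth outside $A$.

The pull-back of $-K_Y$ to $\hat X$ is the transform of $3H-2T$. Since $h^0(-K_Y)=10$, the following cubics form a basis of $H^0(-K_Y)$:
$$x_0^2x_i\ \ (1\le i\le4),\qquad x_0x_ix_j\ \ (i\in\{1,4\},\ j\in\{2,3\}),\qquad f_1,\ f_2.\tag{7.1}$$
The $\rho$-invariant sections are $\langle f_1,f_2\rangle$. The section $x_0^3=-f_1-f_2$ has divisor $T$.

The normal bundle of $L_i$ splits under $\rho$ as $\mathcal O(-1)\oplus\mathcal O(1)$. So $T_i\cong\mathbb F_2$ on $\tilde X$. The element $\rho$ acts non-trivially on each fibre. Its fixed curves on $T_i$ are $S\cap T_i$ and the negative section $s_i$. Put $s=s_1+s_2$.

The curve $s_i$ has normal bundle $\mathcal O(-2)\oplus\mathcal O(1)$, and $\rho$ acts on the two summands with different eigenvalues.

Degrees of curves on $Y$ are taken with respect to $-K_Y$.

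**Lemma 7.1.** *The $G$-irreducible curves in $Y$ of degree less than 14 are the following.*

| Curve | Degree | Description |
|---|---|---|
| $s$ | 2 | the two negative sections |
| $A$ | 5 | the flopped curves |
| $B$ | 8 | the fibres of $T$ over $e_1,\dots,e_4$, which pass through $o$ |
| $A'$ | 10 | the transforms of the ten fibres of $T$ that meet $\ell$ |
| $Q$ | 12 | a nodal cycle of four smooth rational curves, not contained in $T$ |

*Proof.* On $\hat X$, the surface $T_i$ is $\mathbb F_2$ blown up at five points of $S\cap T_i$. If $\phi$ is the class of a fibre, then $-K_Y$ restricts to $(\hat S\cap T_i)+s_i+3\phi$.

A horizontal $\rho$-invariant curve in $T_i$ that contains neither fixed section meets $\phi$ at least three times. Its $G$-orbit therefore has degree at least 18. The reducible fibres give $A$ and $A'$. An orbit of smooth fibres other than $B$ has at least ten components, so its degree is at least 20.

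Now let $\Gamma\not\subset T$ have degree less than 14, and let $\bar\Gamma\subset\mathbb P^3$ be its image under $\pi$. The sections $x_0^2x_i$ define $\pi$, and $\rho$ acts freely on $Y\setminus T$. So $\deg\Gamma\ge3\deg\bar\Gamma$, and $\deg\bar\Gamma\le4$. In particular, each component of $\bar\Gamma$ is $\sigma$-invariant.

If $\bar\Gamma$ were irreducible, it would span $\mathbb P^3$ and be irrational by Lemma 2.1. It would then be a smooth elliptic quartic, on which $\sigma$ acts freely. This is impossible, as a $\sigma$-invariant plane section has degree 4.

The group $\langle\sigma,\tau^2\rangle$ preserves no plane, so $\bar\Gamma$ is not a pair of conics. Thus $\bar\Gamma$ consists of the four coordinate lines other than $L_1,L_2$.

The preimage of $\bar\Gamma$ in $X$ consists of four cuspidal plane cubics. Over $e_1$, use the chart $x_0,\ x_4,\ y=x_2/x_0$ of $\tilde X$. The two branches there are $\{x_4=y=0\}$ and $\{x_4=x_0+y^2=0\}$. So the transform $Q$ is a nodal cycle, disjoint from $S$. Each component has degree $9-2(1+2)=3$. ∎

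Let $\tilde Y\to Y$ be the blow-up of $s$, with exceptional divisor $F$.

**Lemma 7.2.** *The last six sections in (7.1) generate $\mathcal O(-K_{\tilde Y})$. They define a birational morphism onto its image.*

*Proof.* Near $L_1$, the quadrics $x_0^2$ and $x_ix_j$ generate the ideal $(x_0^2,x_2,x_3)$, and similarly near $L_2$. So, as sections of $2H-T$ on $\tilde X$, they have base scheme $s$. This curve is disjoint from $\ell$, and $(2H-T)\cdot\ell=0$. Hence they have the same base scheme on $\hat X$.

Multiplying by $x_0$ adds $\hat S$ to the base locus. The sections $f_1,f_2$ vanish on $s$ but not at $o$. So the six sections have base scheme $s$ on $Y$.

They determine $x_0^3$, so we may set $x_0=1$. The products $x_ix_j$ determine a general point up to scaling $(x_1,x_4)$ by $\lambda$ and $(x_2,x_3)$ by $\lambda^{-1}$. This scaling multiplies $f_1$ by $\lambda$, so the map is birational. ∎

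### Excluding all other centres

**Proposition 7.3.** *Every link from $Y$ other than $\chi^{-1}$ has centre $s$.*

*Proof.* Suppose that $E\ne\hat S$ and $Z\ne s$. Take $D$ from Lemma 3.1. Then
$$\mu:=\operatorname{ord}_{\hat S}D<1,\qquad m:=\operatorname{mult}_sD<1.$$

**Step 1. We have $Z\not\subset A$ and $Z\ne B,A'$.**

We use the following remark. An effective $\mathbb Q$-divisor on $R=\mathbb P^1\times\mathbb P^1$ of bidegree at most $(1,1)$ is lc. Suppose that $R$ lies in a smooth threefold and that a boundary $\Delta$ restricts to such a divisor. By inversion of adjunction, $\Delta+R$ is lc near $R$. So $\Delta$ has no non-canonical centre in $R$.

The transform $\hat D$ on $\hat X$ restricts to $\hat S$ with bidegree $(\mu,\mu)$. By the remark, $Z\ne\{o\}$.

The group $G$ exchanges the rulings of $\hat S$ and fixes no point on it. So every orbit in $\hat S$ contains two points that are not on a common ruling. Intersecting with the $(1,1)$-curves through them shows that $\hat D$ has multiplicity at most $\mu$ at every point of $\hat S$. Hence $\operatorname{mult}_BD\le\mu$ and $m_A:=\operatorname{mult}_AD\le\mu$. In particular $Z\ne A,B$.

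Blow up a flopped curve in $\hat X$. The transform of $D$ restricts to the exceptional quadric with bidegree $(m_A,\,1-\mu+m_A)$. By the remark, $Z\not\subset A$.

Finally, a general section of $\mathbb F_2$ disjoint from $s_1$ has degree 5 on $Y$ and meets $A'$ in five points. So $\operatorname{mult}_{A'}D\le1$.

**Step 2. The pair $(Y,2D)$ is lc at the generic point of every curve not contained in $T$.**

By (C) and Lemma 7.1, only $Q$ could fail. Suppose that it does, and let $\lambda<2$ be the log canonical threshold of $D$ at its generic points.

By (C), the curves in the non-klt locus of $\lambda D$ have total degree at most 13. So their union is $Q$. Hence $\mathcal J(\lambda D)\subset I_Q$ has finite colength, and (N) gives $H^1(I_Q(-K_Y))=0$. But then
$$10=h^0(-K_Y)\ge h^0(\mathcal O_Q(-K_Y))\ge12,$$
a contradiction.

In particular $Z\ne Q$. By Lemmas 3.1(2) and 7.1, $Z$ is now a finite subset of $Y\setminus A$.

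**Step 3. The pair $(Y,2D-T)$ is lc at the generic point of every curve not contained in $A$.**

By Step 2, a curve where this fails lies in $T$. By (C), its orbit has degree less than 7. So the orbit is $s$.

Let $D'$ and $T'$ be the strict transforms on $\tilde Y$. The crepant boundary $2D'-T'-(2-2m)F$ is not lc along some curve $\Gamma\subset F$ that dominates $s_1$. Then
$$\tfrac12<m':=\operatorname{mult}_\Gamma D'\le m<1.$$
Since $D'$ has degree $m$ on the fibres of $F$, the curve $\Gamma$ is a section over $s_1$, and it is unique. It is therefore one of the two $\rho$-invariant sections.

*First case: $\Gamma\subset F\cap T'$.* The curve $F\cap T'$ has two components, each of degree 3 with respect to $-K_{\tilde Y}$. This divisor is nef by Lemma 7.2, and $F^3=2$. By (C),
$$12<-K_{\tilde Y}\cdot D'^2=14-4m-4m^2<11,$$
a contradiction.

*Second case: $\Gamma$ is the other section.* Near $\Gamma$, put $w_j=x_j/x_0^2$ for $j=2,3$. Then $\tilde Y$ is given by
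$$x_0+x_1^2w_3+x_4^2w_2+x_0^2(w_2^2x_1+w_3^2x_4)=0,$$
with $F=\{x_0=0\}$ and $\Gamma=\{w_2=w_3=0\}$. The $w_j$ are homogeneous of degree $-1$. So $\Gamma$ has normal bundle $\mathcal O(-1)^{\oplus2}$, and $D'\cdot\Gamma=1-m$.

Blow up $\Gamma$. The exceptional surface is $R=\mathbb P^1_{x_1:x_4}\times\mathbb P^1_{w_2:w_3}$. Its coefficient in the crepant boundary is $2m+2m'-3<1$. The transform $D''$ restricts to $R$ with bidegree $(1-m+m',\,m')$, which is at most $(1,1)$.

By inversion of adjunction, $D''|_R$ contains a curve dominating $\Gamma$ with coefficient greater than $\frac12$. This curve is unique, and it has bidegree $(0,1)$ or $(1,1)$. It is preserved by the dihedral group $\langle\sigma,\tau^2\rangle$, in which $\sigma$ is a commutator. So its equation is $\sigma$-invariant.

But none of $w_2,\ w_3,\ x_1w_2,\ x_1w_3,\ x_4w_2,\ x_4w_3$ has $\sigma$-weight 0. This contradiction completes Step 3.

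**Step 4. Conclusion.**

At a point $P\in Z$, the surface $T$ is smooth or absent. For the divisor given by Lemma 3.1(3), the log discrepancy of $(Y,2D-T)$ is therefore less than
$$(1+a+b)-2(a+b)+b=1-a\le0.$$
Take $\lambda<2$ close to 2, and put $\mathcal Q=(\mathcal O_Y/\mathcal J(\lambda D))(-K_Y)$. The image of the section $x_0^3$ in $\mathcal Q$ is non-zero at each point of $Z$. By Step 3, it vanishes on a punctured neighbourhood of each such point.

Extend each of these germs by zero. We get linearly independent global sections of $\mathcal Q$, indexed by $Z$ and permuted by $\rho$.

By (N), $H^0(-K_Y)\to H^0(\mathcal Q)$ is onto. The $\rho$-invariant part of $H^0(-K_Y)$ has dimension 2. So $Z$ consists of at most two $\rho$-orbits.

Each of these has at most three points, so $\sigma$ fixes $Z$ pointwise. Hence $Z\subset\tilde X\setminus S$ maps onto $\{e_1,\dots,e_4\}$. These four points are fixed by $\rho$, so $Z$ has at least four $\rho$-orbits. This is a contradiction. ∎

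### Proof of Theorem B(2)

Put $\lambda=f_2/f_1$, and define
$$\iota(x_0:x_1:x_2:x_3:x_4)=(x_0:\lambda x_1:\lambda^{-1}x_2:\lambda^{-1}x_3:\lambda x_4).\tag{7.2}$$
This map exchanges $f_1$ and $f_2$, and it fixes the sections $x_0x_ix_j$ in (7.1). So it is a birational involution of $X$. It commutes with $\sigma$, $\tau$ and $\rho$.

The group $\operatorname{Aut}^G(X)$ preserves $S$ and acts on it with kernel $\langle\rho\rangle$. Since $G_{20}$ is self-normalizing in $\operatorname{Aut}(S)=\mathfrak S_5$, we get $\operatorname{Aut}^G(X)=G$. The centre of $G$ has order 3, so $\iota$ is not biregular.

If $\chi$ and $\chi^{-1}$ were the only links, every element of $\operatorname{Bir}^G(X)$ would be biregular. So, by Propositions 6.2 and 7.3, there is a link $\psi$ from $Y$ with centre $s$. For this link $W=\tilde Y$.

The class $-K_{\tilde Y}$ lies in the interior of the invariant movable cone. Hence the morphism of Lemma 7.2 contracts no divisor. The involution $\iota$ acts linearly on its image, so $\iota$ acts on $\tilde Y$ as an isomorphism in codimension one.

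Thus $\iota$ permutes the two boundary rays of the invariant movable cone. If it fixed them, it would be biregular on $Y$. It would then preserve the link $\chi^{-1}$ centred at the node, and so be biregular on $X$. Therefore $\iota$ exchanges the rays, and $\psi=\chi\iota\chi^{-1}$ up to isomorphism.

Every chain of links from $X$ without backtracking is now an initial segment of
$$X\overset{\chi}{\dashrightarrow}Y\overset{\psi}{\dashrightarrow}Y\overset{\chi^{-1}}{\dashrightarrow}X,$$
and the full composition is $\iota$. Hence $\mathcal P_G(X)=\{X,Y\}$ and $\operatorname{Bir}^G(X)=G\times\langle\iota\rangle$. ∎

The first sentence of Theorem B follows from parts (1)–(3), Theorem A and the theorem of [CKM].
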